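\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,dsfont}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fb}{\mathrm{fb}}
\newcommand{\one}{\mathds{1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Trans}{\textbf{\textup{Trans}}}
\newcommand{\ZTrans}{$\ZZ$\textbf{\textup{-Trans}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Completeness Proof for Finite Transducers\\
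on Finite and Bi-Infinite Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carette, de Visme, Ducros, Lutfalla and Moutot gave diagrammatic equational
theories for finite transducers on finite and on bi-infinite words, and proved
them complete by reducing every transducer to a unique minimal one. We give a
shorter proof that needs no canonical form. Two equivalent transducers are
determinized together, and one use of the simulation principle equates the
result with each of them. On finite words this construction is known from the
theory of weighted automata. We show that, run on left-infinite words, it also
settles the bi-infinite case, without pruning, minimization or topology.
\end{abstract}

\section{Introduction}

Finite automata, labelled transition systems and presentations of sofic
subshifts all describe a set of words by the paths of a finite graph. Very
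different graphs can describe the same set, and one would like a few algebraic
rules that account for every such coincidence. Carette, de Visme, Ducros,
Lutfalla and Moutot \cite{CVDLM25} provide such rules. They build transducers
from finite relations and a feedback operator, and add to the usual equations of
feedback a single rule, the \emph{simulation principle}. Their main result is
completeness: diagrams with the same behavior are provably equal, both on finite
words and on bi-infinite words \cite[Theorems 3.5 and 4.6]{CVDLM25}.

Their proof brings each diagram to a canonical form. On bi-infinite words, each
transducer is pruned forward, pruned backward, determinized and minimized, and
the two results are matched by an isomorphism. This takes nine uses of the
simulation principle, and the empty subshift is treated separately. The
isomorphism comes from a uniqueness theorem for minimal rooted presentations,
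which rests on a correspondence between subshifts and languages proved by
topological arguments. To apply that theorem one also needs the soundness of the
simulation principle, which is proved by compactness.

Completeness, however, only asks us to connect two given transducers, and the
place where they meet may depend on both. We take the subset construction on
their disjoint union. For finite words this idea is due to earlier work
\cite{BLS06,EM10}. Our contribution is the bi-infinite case, where the point is
to choose the right subsets: the non-empty sets of states reached by reading a
\emph{left-infinite} word. With this choice, the premises of the simulation
principle are checked by cutting a bi-infinite run in two.

\smallskip

In this paper, we prove both completeness theorems for the rules of
\cite{CVDLM25} and for arbitrary diagrams. Each derivation uses the simulation
principle twice. The only combinatorial tool is the pigeonhole principle, and no
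result of \cite{CVDLM25} or of automata theory is assumed. In particular, we do
not need the soundness of the simulation principles.

\smallskip

Section~\ref{sec:diagrams} sets up the diagrams. Section~\ref{sec:finite}
introduces joint determinization and treats finite words, and
Section~\ref{sec:infinite} treats bi-infinite words. The appendix contains a
routine verification, and an example where a single simulation does not suffice.

\section{Diagrams and their Transducers}\label{sec:diagrams}

We recall the languages \Trans{} (finite words) and \ZTrans{} (bi-infinite
words) of \cite{CVDLM25}, writing their pictures as terms. This section applies
to both.

\subsection{Syntax and Semantics}

The letters $A,B,C,D,E,Q$ denote finite sets, possibly empty. As usual, the
Cartesian product is treated as strictly associative, with the singleton $\one$
as its unit. We write $\gamma$ for the swap, and $\S\circ\R$ for ``first $\R$,
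then $\S$''.

\textbf{Diagrams} are generated from identities, swaps and a box $[\R]:A\to B$
for each relation $\R\subseteq A\times B$, using $\circ$, $\times$ and
\textbf{feedback}, which turns $\bR:A\times Q\to B\times Q$ into
$\fb_Q(\bR):A\to B$. In \Trans{}, the set $Q$ of each feedback is given together
with subsets $I_Q,F_Q\subseteq Q$ of initial and final states. In the equations
below, these subsets are taken componentwise on $Q\times Q'$, and
$I_\one=F_\one=\one$. In \ZTrans{} there are no such subsets.

The \textbf{structural equations} are those of a strict symmetric monoidal
category, the equations for boxes
\[
[\S]\circ[\R]=[\S\circ\R],\qquad [\R]\times[\S]=[\R\times\S],\qquad
[\id]=\id,\qquad [\gamma]=\gamma,
\]
and the equations for feedback
\begin{align*}
\bV\circ\fb_Q(\bR)\circ\bU
  &=\fb_Q\bigl((\bV\times\id_Q)\circ\bR\circ(\bU\times\id_Q)\bigr),
  \tag{tightening}\\
\bU\times\fb_Q(\bR)&=\fb_Q(\bU\times\bR), \tag{strength}\\
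\fb_\one(\bR)&=\bR, \tag{vanishing}\\
\fb_Q(\fb_{Q'}(\bR))&=\fb_{Q\times Q'}(\bR). \tag{joining}
\end{align*}

Words are indexed by $N=\{1,\dots,n\}$ for some $n\geq 0$ in \Trans{}, and by
$N=\ZZ$ in \ZTrans{}. A word over a product is identified with a pair of words
with the same index set. A \textbf{state sequence} in $Q$ is a sequence
$q_0,\dots,q_n$ with $q_0\in I_Q$ and $q_n\in F_Q$ in the first case, and any
sequence $(q_i)_{i\in\ZZ}$ in the second. It determines two words,
$q^-=(q_{i-1})_{i\in N}$ and $q^+=(q_i)_{i\in N}$.

The \textbf{semantics} $\sem{\bR}$ of $\bR:A\to B$ relates words over $A$ to
words over $B$ with the same index set. Boxes, identities and swaps act letter
by letter, $\circ$ and $\times$ are the composition and product of relations,
and
\[
u\;\sem{\fb_Q(\bR)}\;v \iff (u,q^-)\;\sem{\bR}\;(v,q^+)
\text{ for some state sequence } q \text{ in } Q.
\]

\subsection{From Diagrams to Transducers}

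A \textbf{transducer} from $A$ to $B$ with states $Q$ is a relation
$\T:A\times Q\to B\times Q$, together with $I_Q$ and $F_Q$ in the case of finite
words. We view it as a graph on $Q$ labelled by $\Sigma=A\times B$, with an edge
$q\xrightarrow{(a,b)}q'$ when $(a,q)\;\T\;(b,q')$. A \textbf{run} on a word
$(\sigma_i)_{i\in N}$ over $\Sigma$ is a state sequence with
$q_{i-1}\xrightarrow{\sigma_i}q_i$ for all $i\in N$. The \textbf{behavior} of
$\T$ is the set of words that have a run. By definition, it equals
$\sem{\fb_Q[\T]}$.

The following fact is standard for feedback categories \cite{KSW02}, and is also
the first step in \cite{CVDLM25}.

\begin{proposition}[Quasi-Normal Form]\label{prop:normal}
The structural equations rewrite any diagram $\bR$ into $\fb_Q[\T]$ for some
transducer $\T$ with behavior $\sem{\bR}$.
\end{proposition}

\begin{proof}
Call a diagram \emph{normal} if it can be rewritten into the form $\fb_Q[\T]$.
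Boxes, and hence identities and swaps, are normal by vanishing. If $\bR$ is
normal, then so are its feedbacks (joining), its composites with boxes
(tightening), $\id\times\bR$ (strength), and therefore
$\bR\times\id=\gamma\circ(\id\times\bR)\circ\gamma$. Consequently, if $\bV$ is
normal, so is
\[
\bV\circ\fb_Q[\T]=\fb_Q\bigl((\bV\times\id_Q)\circ[\T]\bigr).
\]
Normal diagrams are thus closed under $\circ$, and also under $\times$ because
$\bR\times\bV=(\bR\times\id)\circ(\id\times\bV)$. By induction every diagram is
normal. The structural equations preserve the semantics
(Appendix~\ref{app:sound}), so $\T$ has behavior $\sem{\bR}$.
\end{proof}

\section{Completeness on Finite Words}\label{sec:finite}

\subsection{The Simulation Principle}

Let $\U$ and $\R$ be transducers from $A$ to $B$, with states $E$ and $C$. The
\textbf{simulation principle for finite words} \cite[Section 3.4]{CVDLM25}
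derives $\fb_E[\U]=\fb_C[\R]$ from a relation $\S:E\to C$ such that
\begin{gather}
\R\circ(\id_A\times\S)=(\id_B\times\S)\circ\U, \tag{S}\label{eq:S}\\
I_C=\S(I_E)\qquad\text{and}\qquad F_E=\S^{-1}(F_C). \tag{F}\label{eq:F}
\end{gather}
Here $\S^{-1}(F_C)$ is the set of states related to at least one element of
$F_C$.

\begin{theorem}[Completeness]\label{thm:fin}
Any two diagrams $\bR,\bT:A\to B$ of \Trans{} with $\sem{\bR}=\sem{\bT}$ are
provably equal from the structural equations and the simulation principle for
finite words.
\end{theorem}

\subsection{Joint Determinization}

The construction behind the proof ignores initial and final states, so it will
serve for bi-infinite words too. Let $\R$ and $\T$ be transducers from $A$ to
$B$ with states $C$ and $D$. Place them side by side, as one graph on the
disjoint union $C\sqcup D$ with no edge between the two parts. For
$X\subseteq C\sqcup D$ and $w\in\Sigma^*$, let $X\cdot w$ be the set of ends of
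the paths labelled $w$ that start in $X$.

\begin{definition}[Joint Determinization]
A family $E$ of subsets of $C\sqcup D$ is \textbf{stable} if
$X\cdot\sigma\in E\cup\{\varnothing\}$ for all $X\in E$ and $\sigma\in\Sigma$.
The \textbf{joint determinization} of $\R$ and $\T$ on $E$ is the transducer
$\U$ with states $E$ whose edges are the $X\xrightarrow{\sigma}X\cdot\sigma$
with $X$ and $X\cdot\sigma$ in $E$. The relation ${\ni_C}:E\to C$ relates $X$ to
each element of $X\cap C$, and ${\ni_D}:E\to D$ is defined likewise.
\end{definition}

\begin{lemma}\label{lem:joint}
If $E$ is stable, then $\ni_C$ satisfies \eqref{eq:S} for $\U$ and $\R$, and
$\ni_D$ satisfies it for $\U$ and $\T$.
\end{lemma}

\begin{proof}
Let $\sigma=(a,b)$, $X\in E$ and $c'\in C$. The left side of \eqref{eq:S}
relates $(a,X)$ to $(b,c')$ if and only if $c\xrightarrow{\sigma}c'$ for some
$c\in X\cap C$. As no edge goes from $D$ to $C$, this means
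$c'\in X\cdot\sigma$. The right side relates them if and only if
$c'\in X\cdot\sigma$ and $X\cdot\sigma\in E$. By stability, the first of these
two conditions implies the second. The case of $\ni_D$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fin}]
By Proposition~\ref{prop:normal}, we may assume that $\bR=\fb_C[\R]$ and
$\bT=\fb_D[\T]$, where $\R$ and $\T$ have the same behavior. For $w\in\Sigma^*$
put $K(w)=(I_C\sqcup I_D)\cdot w$. The family $E=\{K(w)\mid w\in\Sigma^*\}$ is
stable because $K(w)\cdot\sigma=K(w\sigma)$. Let $\U$ be the joint
determinization on $E$.

The set $K(w)$ meets $F_C$ exactly when $w$ is in the behavior of $\R$, and
meets $F_D$ exactly when $w$ is in the behavior of $\T$. We can therefore set
\[
I_E=\{I_C\sqcup I_D\},\qquad
F_E=\{X\in E\mid X\cap F_C\neq\varnothing\}
   =\{X\in E\mid X\cap F_D\neq\varnothing\}.
\]
Then $\ni_C$ and $\ni_D$ satisfy \eqref{eq:F} by construction, and \eqref{eq:S}
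by Lemma~\ref{lem:joint}. The simulation principle gives
$\fb_C[\R]=\fb_E[\U]=\fb_D[\T]$.
\end{proof}

\section{Completeness on Bi-Infinite Words}\label{sec:infinite}

\subsection{The Simulation Principle}

Again let $\U$ and $\R$ be any transducers from $A$ to $B$, with states $E$ and
$C$. The length of a path is its number of edges. The \textbf{simulation
principle for bi-infinite words} \cite[Section 4.3]{CVDLM25} derives
$\fb_E[\U]=\fb_C[\R]$ from a relation $\S:E\to C$ that satisfies \eqref{eq:S}
and the following two conditions.
\begin{description}
\item[(Z1)] If $e\in E$ starts a path of length $|E|$ in $\U$, then
$e\;\S\;c$ for some $c\in C$.
\item[(Z2)] If $c\in C$ ends a path of length $|C|$ in $\R$, then
$e\;\S\;c$ for some $e\in E$.
\end{description}

\begin{theorem}[Completeness]\label{thm:inf}
Any two diagrams $\bR,\bT:A\to B$ of \ZTrans{} with $\sem{\bR}=\sem{\bT}$ are
provably equal from the structural equations and the simulation principle for
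bi-infinite words.
\end{theorem}

\subsection{Determinization along Left-Infinite Words}

In the previous proof, $K(w)$ was the set of states in which the transducers can
be after reading $w$. We keep this definition, but what has been read so far is
now a left-infinite word. We need one observation.

\begin{lemma}\label{lem:pump}
In a graph with $n$ states, the first state of a path of length $n$ starts a
right-infinite path, and its last state ends a left-infinite path.
\end{lemma}

\begin{proof}
The path repeats a state, so it contains a cycle. This cycle can be reached from
the first state, leads to the last state, and can be repeated indefinitely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
By Proposition~\ref{prop:normal}, we may assume that $\bR=\fb_C[\R]$ and
$\bT=\fb_D[\T]$, where $\R$ and $\T$ have the same behavior. For a left-infinite
word $p=\cdots\sigma_{-1}\sigma_0$ over $\Sigma$, put
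\[
K(p)=\{q\in C\sqcup D\mid q\text{ ends a left-infinite path labelled }p\}.
\]
Let $E$ be the family of all \emph{non-empty} sets $K(p)$. It is finite, and it
is stable because $K(p)\cdot\sigma=K(p\sigma)$. Let $\U$ be the joint
determinization on $E$. By Lemma~\ref{lem:joint}, $\ni_C$ satisfies
\eqref{eq:S}. We check the other two premises.

\smallskip
\textbf{(Z1).} Suppose that $X=K(p)\in E$ starts a path of length $|E|$ in $\U$.
By Lemma~\ref{lem:pump}, it starts paths of every length. Take one of length
$|C|+|D|$, with label $w$. Its end $X\cdot w$ belongs to $E$, so it is
non-empty. Hence some $q\in X$ starts a path of length $|C|+|D|$ in $C\sqcup D$.
By Lemma~\ref{lem:pump}, $q$ starts a right-infinite path, with label
$f=\sigma_1\sigma_2\cdots$ say.

Since $q\in K(p)$, the word $pf$ labels a bi-infinite path through $q$. This
path lies entirely in $C$ or entirely in $D$. The two behaviors are equal, so in
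either case $\R$ has a run $(c_i)_{i\in\ZZ}$ on $pf$. The left half of this run
shows that $c_0\in K(p)\cap C$, that is, $X\ni_C c_0$.

\smallskip
\textbf{(Z2).} Suppose that $c\in C$ ends a path of length $|C|$ in $\R$. By
Lemma~\ref{lem:pump}, it ends a left-infinite path, with label $p$ say. Then
$c\in K(p)$, so $K(p)\in E$ and $K(p)\ni_C c$.

\smallskip
The simulation principle gives $\fb_E[\U]=\fb_C[\R]$. The construction of $\U$
is symmetric in $\R$ and $\T$, so the same argument with $\ni_D$ gives
$\fb_E[\U]=\fb_D[\T]$.
\end{proof}

Nothing in this proof requires $C$, $D$, $E$ or the behavior to be non-empty.

\begin{remark}[Why left-infinite words]
One might instead take the non-empty sets $(C\sqcup D)\cdot w$ with $w$ finite,
but then (Z1) can fail. Let $\R$ consist of a loop $c\xrightarrow{x}c$, and let
$\T$ consist of a loop $d\xrightarrow{x}d$ and an edge $d'\xrightarrow{y}d$. The
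behaviors agree, yet $(C\sqcup D)\cdot y=\{d\}$ starts an infinite path and does
not meet $C$. Working with finite words thus calls for a preliminary pruning of
states such as $d'$. A left-infinite path never visits them.
\end{remark}

\section{Conclusion}

Both completeness theorems come from one construction, applied to finite words
in one case and to left-infinite words in the other. Its ingredients have a long
history. Conditions \eqref{eq:S} and \eqref{eq:F} define the simulations of
Bloom and \'Esik \cite{BE93}, also called conjugacies. B\'eal, Lombardy and
Sakarovitch \cite{BLS06} showed that two equivalent Boolean automata are
conjugate to a common third one. The automaton in our proof of
Theorem~\ref{thm:fin} is the Boolean case of the one that \'Esik and Maletti
describe for finite semirings \cite[end of Section 4]{EM10}, and we claim no
novelty for it.

In symbolic dynamics, the subset construction is classical
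\cite[Theorem 3.3.2]{LM95}, and describing states by left-infinite words goes
back to Krieger's future cover \cite{Kri84}. For a single presentation without
sources or sinks, the non-empty sets $K(p)$ are those from which Thomsen obtains
that cover \cite[Section 3.3]{Tho26}. What we add is to form these sets jointly
for two arbitrary presentations, and to observe that they satisfy (Z1) and (Z2).
We know of no earlier proof of Theorem~\ref{thm:inf} other than that of
\cite{CVDLM25}. That proof also yields a canonical presentation of each
non-empty sofic subshift, which is of independent interest and which ours does
not provide. We end with two directions.

\textbf{Right-infinite words} The two proofs suggest a rule that combines the
initial-state half of \eqref{eq:F} with (Z1). B\"uchi acceptance would need a
further idea, since the cycle found in Lemma~\ref{lem:pump} need not be
accepting.

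\textbf{Weights} On finite words, the joint construction works over every
Noetherian semiring, whereas simulations are incomplete over the tropical
semiring \cite{EM10}. It would be interesting to know for which semirings
Theorem~\ref{thm:inf} has an analogue.

\appendix

\section{Soundness of the Structural Equations}\label{app:sound}

The semantics is compositional, so it suffices to check each equation for a
fixed index set $N$. The monoidal equations hold for relations between arbitrary
sets. The box equations hold letter by letter; for composition, one chooses an
intermediate letter at each position. There remain the four feedback equations.
\begin{description}
\item[Tightening] Both sides relate $u$ to $v$ exactly when there are words
$u',v'$ and a state sequence $q$ such that $u\;\sem{\bU}\;u'$,
$(u',q^-)\;\sem{\bR}\;(v',q^+)$ and $v'\;\sem{\bV}\;v$.
\item[Strength] Both sides relate $(u',u)$ to $(v',v)$ exactly when
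$u'\;\sem{\bU}\;v'$ and $(u,q^-)\;\sem{\bR}\;(v,q^+)$ for some state sequence
$q$.
\item[Vanishing] There is exactly one state sequence in $\one$.
\item[Joining] A state sequence in $Q\times Q'$ is the same thing as a state
sequence in $Q$ together with one in $Q'$.
\end{description}

\section{One Simulation is Not Enough}

This example is not needed for the theorems. It shows that the intermediate
transducer cannot always be dropped. Take $A=\{x,y\}$ and $B=\one$. For
$n\geq1$, let $\T_n$ have states $\ZZ/n\ZZ$ and edges $k\xrightarrow{x}k+1$ and
$k\xrightarrow{y}0$. For finite words, make $0$ initial and all states final.
Every word, finite or bi-infinite, has a run: take $q_i=i-j \bmod n$, where
$j\leq i$ is the last position carrying $y$, and $q_i=i\bmod n$ if there is no
such position. So all the $\T_n$ have the same behavior.

Suppose that $\S:\ZZ/m\ZZ\to\ZZ/n\ZZ$ satisfies the premises of either
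simulation principle for $\T_m$ and $\T_n$. Then $\S(0)\neq\varnothing$, by
\eqref{eq:F} or (Z1). Condition \eqref{eq:S} for the letter $y$ gives
$\S(0)=\{0\}$, and for the letter $x$ it gives $\S(k+1)=\S(k)+1$. Going once
around $\ZZ/m\ZZ$ shows that $n$ divides $m$. Hence no single simulation relates
$\T_2$ and $\T_3$, in either direction.

\end{document}
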